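\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sn}[1]{\|#1\|_\bullet}
\newcommand{\schur}{\bullet}

\title{Schur idempotent norms from graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By deleting edges from bipartite graphs without short cycles, we show that every real number $y\ge2$ is the norm of an idempotent Schur multiplier on $\B(\ell^2)$. This gives a short, elementary proof of Levene's theorem that these norms contain a half-line, and answers his question of whether they contain $[2,\infty)$.
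\end{abstract}
\maketitle

\section{Introduction}

A matrix $B=[b_{ij}]$ indexed by $I\times J$ acts on matrices $X=[x_{ij}]$ of the same shape by the entrywise product $B\schur X=[b_{ij}x_{ij}]$. Its \emph{Schur norm} is
\[\sn B=\sup\{\|B\schur X\|:\|X\|\le1\},\]
where $\|X\|$ is the norm of $X$ as an operator from $\ell^2(J)$ to $\ell^2(I)$. The matrices of finite Schur norm are the \emph{Schur multipliers}, and such a multiplier is idempotent exactly when its entries lie in $\{0,1\}$. This paper concerns the set
\[\N=\{\sn B: B\in\{0,1\}^{\bN\times\bN},\ \sn B<\infty\}.\]
We make no distinction between a $0$--$1$ matrix and the bipartite graph whose vertices are its rows and columns, with an edge $ij$ whenever $b_{ij}=1$. In particular, graphs on the same rows and columns can be added as matrices.

The smallest elements of $\N$ are isolated. Livshits~\cite{Liv} found the gap $(1,2/\sqrt3)$, and Levene~\cite{L14} determined the first seven elements. Recently, Levene~\cite[Theorem~1.1]{L26} proved that $\N$ nevertheless contains a half-line $[t,\infty)$, with $t=4^{1.85\cdot10^{10}}$, and asked whether one can take $t=2$~\cite[Question~6.1(b)]{L26}. We give a simpler proof of his theorem, which also answers this question.

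\begin{theorem}\label{thm:main}
We have $[2,\infty)\subseteq\N$. Consequently, $\N$ is uncountable and its interior is non-empty.
\end{theorem}

The proof in~\cite{L26} attaches trees to a vertex-transitive graph and studies how the norm depends on their branching numbers. It requires a formula for the norm, upper and lower estimates for the weights that attain it, a covering argument and tensor powers. None of these is needed here, because the triangle inequality alone lets us lower the norm in small steps.

The closest precedent that we know for this approach is the work of Alon and Wei~\cite{AW} on limit points of graph eigenvalues. They fill an interval by making small changes to graphs of large girth, and in~\cite[Section~3.1]{AW} they control the spectral radius by deleting a vertex chosen by averaging. Our auxiliary results are known in essence. We credit them where they occur and prove them all.

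\subsection{Outline of the proof}
Fix $y\ge2$ and a large integer $g$. We use three facts about finite bipartite graphs.
\begin{enumerate}[label=(P\arabic*)]
\item\label{it:P1} Forests have Schur norm at most $2$.
\item\label{it:P2} Some graph has Schur norm greater than $y$ and no cycle of length at most $g$.
\item\label{it:P3} A graph with $m\ge1$ edges has an edge whose deletion lowers the Schur norm by at most a fraction $1/m$.
\end{enumerate}
Inside the graph of~\ref{it:P2}, take a minimal subgraph of norm greater than $y$. By~\ref{it:P1} it contains a cycle, so it has more than $g$ edges. One deletion as in~\ref{it:P3} then leaves a graph with norm between $(1-1/g)y$ and $y$. The direct sum of these graphs over all $g$ has norm exactly $y$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} treats direct sums and proves~\ref{it:P1} and~\ref{it:P3}. Section~\ref{sec:girth} proves~\ref{it:P2}, and Section~\ref{sec:proof} combines them. In Section~\ref{sec:remarks}, which is not needed for Theorem~\ref{thm:main}, we show that the half-line continues below $2$.

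\section{Preliminaries}\label{sec:prelim}

The first lemma lies behind Davidson's observation, reported in~\cite[Remark~5]{KatP}, that $\N$ contains the supremum of each of its non-empty bounded subsets.

\begin{lemma}\label{lem:sum}
If $B=\bigoplus_kB_k$ is the block diagonal matrix formed from a sequence of finite matrices, then $\sn B=\sup_k\sn{B_k}$.
\end{lemma}

\begin{proof}
If $\|X\|\le1$, then the corresponding diagonal blocks $X_k$ of $X$ satisfy $\|X_k\|\le1$, and
\[\|B\schur X\|=\sup_k\|B_k\schur X_k\|\le\sup_k\sn{B_k}.\]
For the reverse inequality, take $X$ supported on a single diagonal block.
\end{proof}

The next bound also appears in~\cite[Lemma~4.1]{L26}.

\begin{lemma}\label{lem:forest}
Every finite forest $F$ satisfies $\sn F\le2$.
\end{lemma}

\begin{proof}
Choose a root in each component, so that every edge joins a child to its parent. Write $F=F_1+F_2$, where $F_1$ consists of the edges whose child is a column and $F_2$ of those whose child is a row. No vertex has two parents, so each column of $F_1$ contains at most one $1$. If $\|X\|\le1$, then the rows of $F_1\schur X$ therefore have disjoint supports, and each has Euclidean length at most $1$. Hence $\sn{F_1}\le1$. Transposing the argument gives $\sn{F_2}\le1$.
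\end{proof}

We write $H-e$ for the graph $H$ with the edge $e$ deleted and all vertices kept.

\begin{lemma}\label{lem:delete}
A finite bipartite graph $H$ with $m\ge1$ edges has an edge $e$ such that
\[\sn{H-e}\ge\Bigl(1-\frac1m\Bigr)\sn H.\]
\end{lemma}

\begin{proof}
Each edge of $H$ belongs to exactly $m-1$ of the $m$ graphs $H-e$, so $(m-1)H=\sum_e(H-e)$. By the triangle inequality, $(m-1)\sn H\le m\max_e\sn{H-e}$.
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

We first construct graphs with many edges and no short cycles. The argument is a simple form of that of Erd\H os and Sachs~\cite{ES}.

\begin{lemma}\label{lem:girth}
Let $d,g\ge2$ be integers, and let $n=2d^g$. There is a bipartite graph with $n$ rows, $n$ columns and at least $dn/2$ edges, in which all degrees are at most $d$ and all cycles have length greater than $g$.
\end{lemma}

\begin{proof}
Start with $n$ rows, $n$ columns and no edges, and add edges for as long as the conditions on degrees and cycles can be maintained. If every row then has degree $d$, we are done. Otherwise, fix a row $i$ of degree less than $d$. At most $1+d+\dots+d^{g-1}<n/2$ vertices lie at distance less than $g$ from $i$. Every column $j$ that is not among them has degree $d$, since otherwise we could add the edge $ij$, creating only cycles of length at least $g+1$. So at least $n/2$ columns have degree $d$.
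\end{proof}

These graphs have large Schur norm. The fourth moment estimate used to see this is that of Cheung, Hatami, Hosseini, Nikolov, Pitassi and Shirley~\cite{CHHNPS}. See also~\cite{BHT} for a sharper result on graphs without $4$-cycles.

\begin{proposition}\label{prop:large}
For all integers $d\ge2$ and $g\ge4$, there is a finite bipartite graph $G$ with $\sn G\ge\sqrt{d/8}$, in which all degrees are at most $d$ and all cycles have length greater than $g$.
\end{proposition}

\begin{proof}
Let $G=[b_{ij}]$ be the $n\times n$ matrix given by Lemma~\ref{lem:girth}, with $m\ge dn/2$ edges and singular values $s_1,\dots,s_n$. Take a polar decomposition $G=U|G|$, with $U=[u_{ij}]$ real orthogonal, and let $\mathbf1$ be the vector of ones. Then
\begin{equation}\label{eq:trace}
\sum_ks_k=\tr(U^TG)=\sum_{i,j}b_{ij}u_{ij}=\langle(G\schur U)\mathbf1,\mathbf1\rangle\le n\sn G.
\end{equation}
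We also have $\sum_ks_k^2=\tr(GG^T)=m$ and
\[\sum_ks_k^4=\tr(GG^TGG^T)=\sum_{i,i',j,j'}b_{ij}b_{i'j}b_{i'j'}b_{ij'}\le2dm.\]
Indeed, $G$ has no $4$-cycle, so every non-zero term has $i=i'$ or $j=j'$. Each of these cases contributes at most $dm$, since there are $m$ choices for the edge $ij$ and at most $d$ for the remaining vertex. H\"older's inequality and~\eqref{eq:trace} now give
\[m^3=\Bigl(\sum_ks_k^2\Bigr)^3\le\Bigl(\sum_ks_k\Bigr)^2\sum_ks_k^4\le n^2\sn G^2\cdot2dm.\]
Hence $\sn G^2\ge m^2/(2dn^2)\ge d/8$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $y\ge2$ and an integer $d>8y^2$. For each integer $g\ge4$, Proposition~\ref{prop:large} gives a finite bipartite graph $G$ with $\sn G>y$ whose cycles all have length greater than $g$. Among the graphs obtained from $G$ by deleting a possibly empty set of edges, choose $H$ with $\sn H>y$ and with as few edges as possible, say $m$.

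By Lemma~\ref{lem:forest}, the graph $H$ is not a forest. So it contains a cycle of $G$, and $m>g$. Let $B_g=H-e$, where $e$ is the edge given by Lemma~\ref{lem:delete}. Then
\[\Bigl(1-\frac1g\Bigr)y\le\Bigl(1-\frac1m\Bigr)\sn H\le\sn{B_g}\le y,\]
where the last inequality holds by the minimality of $H$.

By Lemma~\ref{lem:sum}, the $0$--$1$ matrix $B=\bigoplus_{g\ge4}B_g$ has $\sn B=\sup_g\sn{B_g}=y$. Its sets of rows and of columns are countably infinite, so both may be relabelled by $\bN$. Thus $y\in\N$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

Theorem~\ref{thm:main} gives positive answers to both parts of Question~6.1 and both parts of Question~6.2 in~\cite{L26}. Its proof also shows that the Schur norms of finite $0$--$1$ matrices are dense in $[2,\infty)$. The graphs of~\cite{L26} do have the advantage of being more explicit than ours.

The number $2$ entered our argument only as a bound for forests. The forests that occur have bounded degree, and this allows a small improvement.

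\begin{proposition}\label{prop:below}
Let $t=\sqrt{130/33}<1.985$. Then $[t,\infty)\subseteq\N$.
\end{proposition}

\begin{proof}
We claim that $\sn F\le t$ for every finite forest $F=[f_{ij}]$ with all degrees at most $32$. Root each component and write $v^-$ for the parent of $v$. Let $(e_v)$ be real orthonormal vectors indexed by the vertices, and set $e_{v^-}=0$ when $v$ is a root. For a row $i$ with $k$ children, and for a column $j$, define
\[\xi_i=e_{i^-}+\frac k{k+1}\,e_i+\frac1{k+1}\sum_{v:\,v^-=i}e_v\qquad\text{and}\qquad\eta_j=e_j+e_{j^-}.\]
Then $\langle\xi_i,\eta_j\rangle$ is $1$ if $j=i^-$ or $i=j^-$, and is $0$ otherwise, so it equals $f_{ij}$. Moreover, $\|\xi_i\|^2\le1+\frac k{k+1}\le\frac{65}{33}$ and $\|\eta_j\|^2\le2$. Define operators $S$ and $T$ on the $\ell^2$ spaces of the rows and of the columns by $Se_i=e_i\otimes\xi_i$ and $Te_j=e_j\otimes\eta_j$. Then $F\schur X=S^*(X\otimes\mathrm{id})T$, so
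\[\sn F\le\|S\|\,\|T\|=\max_i\|\xi_i\|\,\max_j\|\eta_j\|\le t,\]
as claimed.

Now let $t\le y<2$. With $d=32$, the graphs of Proposition~\ref{prop:large} satisfy $\sn G\ge2>y$. The argument of Section~\ref{sec:proof}, with the claim in place of Lemma~\ref{lem:forest}, shows that $y\in\N$. Theorem~\ref{thm:main} covers $y\ge2$.
\end{proof}

We have not tried to optimise this constant. Following~\cite[Section~6]{L26}, let $t_*$ be the infimum of those $t$ for which $[t,\infty)\subseteq\N$. The seventh element of $\N$ is $\frac25\sqrt{5+2\sqrt5}>1.23$ by~\cite[Theorem~1.1]{L14}, so $1.23<t_*<1.985$.

\begin{question}
What is the value of $t_*$? Does $\N$ contain an interval of positive length below $t_*$?
\end{question}

\end{document}
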